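\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}

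\begin{document}

\title[Rigidity of regular algebras]
{Rigidity of Artin-Schelter regular algebras\\
with respect to semisimple Hopf actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a noetherian Artin-Schelter regular algebra that is generated
in degree one and has PI reductions. The last condition holds for PI
algebras, for iterated Ore extensions, and in global dimension at most
three. We prove that if a semisimple Hopf algebra $H$ acts on $A$ inner
faithfully and homogeneously with $A^H\cong A$, then $H$ is the group
algebra of a complex reflection group, and the variables moved by this
group split off as skew polynomial variables. Thus $A$ is rigid with
respect to semisimple Hopf actions unless $A=B[x;\sigma]$. This answers
a question of Kirkman, Kuzmanovich and Zhang for such algebras, and it
contains the rigidity conjecture of Chen, Kirkman and Zhang.
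\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{xxsec0}

The base field $\Bbbk$ is algebraically closed of characteristic zero.
Graded algebras are connected ${\mathbb N}$-graded, and all actions and
coactions on them are homogeneous. We abbreviate Artin-Schelter to AS.

In its original form, the Shephard-Todd-Chevalley Theorem \cite{ST}
describes when a fixed subring is a copy of the whole ring:

{\it Let $A$ be a commutative polynomial ring and let $G$ be a finite
subgroup of ${\rm GL}(A_1)$. Then $A^G\cong A$ if and only if $G$ is
generated by reflections.}

In this paper a {\it reflection} is always a classical one, that is,
a linear map $g$ of finite order such that $g-1$ has rank one.

Alev and Polo \cite{AP} found that Weyl algebras and enveloping algebras
of semisimple Lie algebras are never isomorphic to their proper fixed
subrings, and they called this behavior rigidity. Following
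\cite[Remark 0.10]{KKZ4}, a graded algebra $A$ is {\it rigid with
respect to semisimple Hopf actions} if $A^H\not\cong A$, as ungraded
algebras, whenever a semisimple Hopf algebra $H\neq\Bbbk$ acts on $A$
inner faithfully. Restricting $H$ to group algebras, or to their duals,
gives rigidity with respect to {\it group actions}, or to {\it group
coactions}.

Rigidity of AS regular algebras has mostly been established one family
at a time. Kirkman, Kuzmanovich and Zhang treated homogenized enveloping
algebras of semisimple Lie algebras, Rees rings of Weyl algebras and
non-PI Sklyanin algebras \cite{KKZ1, KKZ4}. They then asked
\cite[Question 0.11]{KKZ4}: {\it does rigidity with respect to finite
group actions imply rigidity with respect to semisimple Hopf actions?}
Graded noetherian down-up algebras are rigid with respect to group
actions \cite[Proposition 6.4]{KKZ1}. Chen, Kirkman and Zhang proved
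that they are rigid with respect to group coactions, by showing that the
fixed subrings are not even regular, and conjectured rigidity with
respect to all semisimple Hopf actions
\cite[Theorem 0.1 and Conjecture 0.2]{CKZ}. For recent work on group
coactions with regular fixed subrings, see \cite{BR, Cr}.

Our purpose is to determine, in every dimension, how rigidity can fail.
We assume that $A$ has {\it PI reductions}. Roughly, this says that $A$
becomes a regular PI algebra modulo a dense set of primes
(Definition \ref{xxdef1.7}). By Lemma \ref{xxlem2.1}, a noetherian AS
regular algebra generated in degree one has PI reductions if it is
\begin{enumerate}
\item[(a)] a PI algebra,
\item[(b)] of global dimension at most three,
\item[(c)] a graded iterated Ore extension of $\Bbbk$, or
\item[(d)] the homogenized enveloping algebra of a finite dimensional
Lie algebra.
\end{enumerate}

We call $A$ a {\it skew polynomial extension} of a graded subalgebra $C$
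in the variables $x_1,\dots,x_m\in A_1$ if
\begin{equation}
\label{E0.0.1}\tag{E0.0.1}
A=C[x_1;\sigma_1][x_2;\sigma_2]\cdots[x_m;\sigma_m],
\end{equation}
where each $\sigma_k$ is a graded automorphism that preserves $C$ and
the lines $\Bbbk x_l$ for $l<k$. The subalgebra generated by $C$ and
$x_1^{d_1},\dots,x_m^{d_m}$ is then denoted by
$C[x_1^{d_1},\dots,x_m^{d_m}]$. Here is the main result.

\begin{theorem}
\label{xxthm0.1}
Let $A$ be a noetherian AS regular algebra that is generated in degree
one and has PI reductions. Let $H$ be a semisimple Hopf algebra acting
on $A$ inner faithfully, and suppose that $A^H\cong A$ as algebras.
\begin{enumerate}
\item[(1)]
$H=\Bbbk W$, where $W\subseteq {\rm GL}(A_1)$ is generated by
reflections.
\item[(2)]
Let $C$ be the subalgebra generated by $(A_1)^W$. Then $A$ is a skew
polynomial extension of $C$ in variables $x_1,\dots,x_m$ that span the
$W$-stable complement of $(A_1)^W$ in $A_1$.
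\item[(3)]
$A^H\cong C[x_1^{d_1},\dots,x_m^{d_m}]$, where $d_1,\dots,d_m\geq 2$ are
the degrees of the reflection group $W$ on that complement, suitably
ordered.
\end{enumerate}
\end{theorem}

This gives a criterion for rigidity. The equivalence of its first two
conditions answers \cite[Question 0.11]{KKZ4} for these algebras.

\begin{theorem}
\label{xxthm0.2}
Let $A$ be a noetherian AS regular algebra that is generated in degree
one and has PI reductions. The following are equivalent.
\begin{enumerate}
\item[(1)] $A$ is rigid with respect to semisimple Hopf actions.
\item[(2)] $A$ is rigid with respect to finite group actions.
\item[(3)] $A$ is rigid with respect to finite group coactions.
\item[(4)] $A$ has no presentation \eqref{E0.0.1} with $m\geq 1$ such
that $A\cong C[x_1^{d_1},\dots,x_m^{d_m}]$ for some
$d_1,\dots,d_m\geq 2$.
\end{enumerate}
These conditions hold if $A$ is not a graded Ore extension
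$B[x;\sigma]$ of automorphism type. When $A$ is PI, they hold only in
that case.
\end{theorem}

\begin{corollary}
\label{xxcor0.3}
The following algebras are rigid with respect to semisimple Hopf
actions.
\begin{enumerate}
\item[(1)]
The AS regular algebras of global dimension three with two generators
of degree one. In particular \cite[Conjecture 0.2]{CKZ} is true.
\item[(2)]
The three-dimensional Sklyanin algebras of smooth elliptic curves,
including the PI ones.
\item[(3)]
The homogenized enveloping algebra of a nonzero finite dimensional Lie
algebra in which no one-dimensional ideal has a complementary
subalgebra.
\end{enumerate}
\end{corollary}

Many of the algebras in Theorem \ref{xxthm0.1} do carry inner faithful
actions of noncocommutative Hopf algebras, sometimes with regular fixed
subrings \cite[Example 7.4]{KKZ3}. They may also carry the mystic
reflections of \cite{KKZ1, KKZ2}. The theorem says that the fixed
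subrings obtained in these ways are never isomorphic to $A$.

Reduction modulo $p$ was brought into the subject by Cuadra, Etingof and
Walton \cite{CEW}, and the term ``PI reductions'' is adapted from
\cite{EW2}. Those papers show that $H$ is a group algebra when the PI
degrees of the reductions are prime to $(\dim H)!$. Our first step
(Lemma \ref{xxlem1.3}) is their centralizer argument, with the
coprimality condition replaced by the isomorphism $A^H\cong A$. We then
compare the maximal orders $A$ and $A^H$ in codimension one to produce
reflections, and use the isomorphism a second time to split off the
variables $x_k$.

We have not been able to remove the hypothesis on reductions, though we
know of no noetherian AS regular algebra that violates it.

\begin{conjecture}
\label{xxcon0.4}
Theorem \ref{xxthm0.1} holds for all noetherian AS regular algebras
generated in degree one.
\end{conjecture}

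The paper ends with a non-PI example (Example \ref{xxex3.1}) in which
$W$ is nonabelian and acts trivially on the center of $A$.

\section{Proof of Theorem \ref{xxthm0.1}}
\label{xxsec1}

We write $A_+=A_{\geq 1}$, and $h_M(t)$ is the Hilbert series of $M$.
A graded automorphism $g$ of $A$ of finite order is called a {\it normal
reflection} if $(g-1)A_1$ is spanned by a single nonzero normal element
of $A$. Such an element is called a {\it root} of $g$.

We begin with PI algebras, in arbitrary characteristic. The following
facts are due to Stafford and Zhang \cite{SZ}.

\begin{lemma}
\label{xxlem1.1}
Let $B$ be a noetherian connected graded PI algebra of finite global
dimension $n$ over a field.
\begin{enumerate}
\item[(1)]
$B$ is an AS regular domain, and $\GKdim B=n$.
\item[(2)]
$B$ is a maximal order and a finite module over its center, which is an
affine normal domain.
\item[(3)]
$B$ is Cohen-Macaulay. In particular, $\Ext^1_B(M,B)=0$ for every
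finitely generated module $M$ with $\GKdim M\leq n-2$.
\end{enumerate}
\end{lemma}

\begin{hypothesis}
\label{xxhyp1.2}
Let $F$ be an algebraically closed field of any characteristic. Let $A$
be a noetherian PI $F$-algebra of finite global dimension $n$, generated
in degree one, with center $Z$. Let $H$ be a semisimple and cosemisimple
Hopf algebra over $F$ that acts on $A$ inner faithfully. Assume that
$R:=A^H$ has finite global dimension and has the same PI degree as $A$.
\end{hypothesis}

Since $H$ is semisimple, $R$ is noetherian and $A$ is a finite
$R$-module \cite[Corollary 4.3.5 and Theorem 4.4.2]{Mo}. Thus Lemma
\ref{xxlem1.1} applies to both $A$ and $R$. Moreover, $A$ is a free
$R$-module by \cite[Lemma 3.3(2)]{KKZ4}. That lemma holds in every
characteristic, as noted in \cite[proof of Lemma 1.5(6)]{KZ}.

The next lemma follows the method of \cite[Proposition 3.3]{CEW}.

\begin{lemma}
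\label{xxlem1.3}
Assume Hypothesis \ref{xxhyp1.2}. Then $H=FG$ for a finite group $G$
whose order is invertible in $F$. This group acts faithfully on $Z$, and
the center of $R$ is $Z^G$.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $Z$ and let $d$ be the PI degree of
$A$. The division algebra $D=A\otimes_ZK$ has dimension $d^2$ over $K$.
Its division subalgebra $RK$ has PI degree at least $d$, so $RK=D$.
Hence $Z$ is the centralizer of $R$ in $A$, and the center of $R$ is
$Z\cap R$. Since $H$ acts by $R$-bimodule maps, $Z$ is $H$-stable.

Let $I$ be the largest Hopf ideal that annihilates $Z$. A semisimple and
cosemisimple Hopf algebra over $F$ that acts inner faithfully on a
commutative domain is a group algebra \cite[Theorems 4.1 and 5.1]{EW1}.
So $H/I=FG$, where $G$ acts faithfully on $Z$, and $|G|$ is invertible
by Maschke's theorem. Note that $I$ annihilates $RZ$. Given $a\in A$,
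choose $0\neq z\in Z$ with $za\in RZ$. After replacing $z$ by
$\prod_{g\in G}g(z)$, we may assume that $z\in R$. Then
$z(h\cdot a)=h\cdot(za)=0$ for all $h\in I$. Thus $I$ annihilates $A$,
and $I=0$.
\end{proof}

For quantum polynomial rings, the following should be compared with
\cite[Lemma 5.2]{KKZ1}.

\begin{lemma}
\label{xxlem1.4}
Retain the above notation. Let $1\neq g\in G$, and suppose that
$(g-1)A$ lies in an ideal $P$ with $\GKdim A/P=n-1$. Then $g$ is a
normal reflection.
\end{lemma}

\begin{proof}
Let $M$ be a finitely generated graded $A$-module. A finite free
resolution gives $h_M(t)=q(t)h_A(t)$ with $q(t)\in\ZZ[t^{\pm1}]$, and
$\GKdim M$ is the order of the pole of $h_M(t)$ at $t=1$. So, when
$\GKdim M\leq n-1$, the number
$$\epsilon(M):=\lim_{t\to 1^-}\frac{h_M(t)}{(1-t)h_A(t)}=-q'(1)$$
is a nonnegative integer, and it vanishes exactly when
$\GKdim M\leq n-2$. It is additive on short exact sequences.

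Let $\fa$ be the graded ideal generated by $(g-1)A_1$, and choose
$0\neq x\in(g-1)A_1$. Since $xA\subseteq\fa\subseteq P$, we have
$\epsilon(A/\fa)\geq 1=\epsilon(A/xA)$. Therefore
$\GKdim \fa/xA\leq n-2$. By Lemma \ref{xxlem1.1}(3), $xA$ is a direct
summand of $\fa$. As $A$ is an Ore domain, $\fa=xA$. By symmetry
$\fa=Ax$. Hence $x$ is normal and spans $(g-1)A_1$.
\end{proof}

Let $W$ be the normal subgroup of $G$ generated by the normal
reflections in $G$. The next lemma says that $W$ accounts for all the
ramification in codimension one. It allows the characteristic of $F$ to
divide the PI degree.

\begin{lemma}
\label{xxlem1.8a}
Retain the above notation. Let $X$ be a finite dimensional $FG$-module
on which $W$ acts trivially. Then the multiplication map
$$\mu:(X\otimes A)^G\otimes_RA\longrightarrow X\otimes A$$
becomes surjective after localizing at any height one prime $\fn$ of
$Z^G$.
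\end{lemma}

\begin{proof}
We use the theory of maximal orders in \cite[Sections 18 and 22]{Re}.
The ring $R_{\fn}$ is a maximal order over the discrete valuation ring
$(Z^G)_{\fn}$, so it has a unique maximal ideal. The ring $A_{\fn}$ is a
maximal order over the semilocal Dedekind domain $Z_{\fn}$. Its maximal
ideals are invertible, and they correspond bijectively to those of
$Z_{\fn}$. In particular $G$ permutes them transitively.

Fix one of them, say $P$, with stabilizer $G_P$. Put $\fz=P\cap Z_{\fn}$
and $\kappa=Z_{\fn}/\fz$, and write $\fz A_{\fn}=P^b$. Define
$$\cA=\bigoplus_{i\in\ZZ}P^i/P^{i+1}\qquad\text{and}\qquad
\cR=\cA^{G_P}.$$
Then $\cA$ is strongly graded, and $\cA_0$ is simple artinian. If $J$ is
the Jacobson radical of $A_{\fn}$, the $G$-module $A_{\fn}/J$ is induced
from the $G_P$-module $\cA_0$. Since taking $G$-invariants is exact, the
natural maps
\begin{equation}
\label{E1.5.1}\tag{E1.5.1}
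R_{\fn}\longrightarrow\cR_0\qquad\text{and}\qquad
(X\otimes A_{\fn})^G\longrightarrow(X\otimes\cA_0)^{G_P}
\end{equation}
are surjective.

{\bf Step 1: descent.}
The ring $\cA$ has the central subring
$\bigoplus_i\fz^i/\fz^{i+1}=\kappa[z^{\pm1}]$, where $\deg z=b$. The
group $G_P$ acts faithfully on this subring, because it acts faithfully
on $Z$ and its order is invertible. Let $I$ be the kernel of the action
of $G_P$ on $\kappa$. Then $g\mapsto g(z)/z$ is a faithful character of
$I$, so $I$ is cyclic, say of order $e$. Let $Y$ be either $\cA$ or
$X\otimes\cA$. Decomposing $Y$ into eigenspaces for $I$, and applying
Galois descent for $G_P/I$ acting on $\kappa$, we obtain
\begin{equation}
\label{E1.5.2}\tag{E1.5.2}
Y=\bigoplus_{j=0}^{e-1}Y^Iz^j\qquad\text{and}\qquad Y^I=Y^{G_P}\kappa.
\end{equation}

{\bf Step 2: the degrees that occur in $\cR$.}
As $\cA$ is strongly graded and $\cA_0$ is semisimple, every graded
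right ideal of $\cA$ is a direct summand. Hence for $a\in\cR_i$ there is
$a'\in\cA_{-i}$ with $aa'a=a$. By averaging we may take
$a'\in\cR_{-i}$. In particular $\cR_0$ is von Neumann regular. By
\eqref{E1.5.1} it is noetherian with a unique maximal ideal, so it is
simple artinian. Therefore
\begin{equation}
\label{E1.5.3}\tag{E1.5.3}
\cR_i\cR_{-i}=\cR_0\quad\text{whenever}\quad\cR_i\neq0,
\end{equation}
since the left side is then a nonzero ideal of $\cR_0$. It follows that
$\{i\mid\cR_i\neq0\}$ is a subgroup $s\ZZ$ of $\ZZ$. It contains $eb$,
because $z^e\in\cA^I=\cR\kappa$, so we may take $s\geq 1$. Since
$\cA_1\neq0$, \eqref{E1.5.2} shows that $\gcd(s,b)=1$. Thus $s$
divides $e$.

{\bf Step 3: a reflection.}
Choose $g\in I$ of order $s$. There is a primitive $s$th root of unity
$\zeta$ such that $g(z)=\zeta^bz$. The ring $\cA^I$ is fixed by $g$ and
is concentrated in degrees $s\ZZ$. By \eqref{E1.5.2}, $g$ acts on
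$\cA_i$ by the scalar $\zeta^i$. Taking $i=0$ gives
$(g-1)A\subseteq P\cap A$. The ring $A/(P\cap A)$ is a finite faithful
module over $Z^G/\fn$, so it has GK-dimension $n-1$. By Lemma
\ref{xxlem1.4}, either $g=1$ or $g$ is a normal reflection. In both
cases $g$ acts trivially on $X$.

Consequently $(X\otimes\cA)^{G_P}$ is concentrated in degrees $s\ZZ$. By
\eqref{E1.5.3}, it is generated over $\cR$ by its degree zero part. By
\eqref{E1.5.2}, that part generates $X\otimes\cA$ over $\cA$, and hence
generates $X\otimes\cA_0$ over $\cA_0$. In view of \eqref{E1.5.1}, the
cokernel $M$ of $\mu$ satisfies $M_{\fn}=M_{\fn}P$. This holds for every
maximal ideal $P$, so $M_{\fn}=M_{\fn}J$. Nakayama's lemma gives
$M_{\fn}=0$.
\end{proof}

We now use a version of the classical argument by purity of the branch
locus.

\begin{proposition}
\label{xxpro1.6}
Assume Hypothesis \ref{xxhyp1.2}. Then $H=FG$, where $G$ is generated by
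normal reflections.
\end{proposition}

\begin{proof}
Suppose that $W\neq G$, and apply Lemma \ref{xxlem1.8a} to a nontrivial
simple $F[G/W]$-module $X$. The cokernel $M$ of $\mu$ is a finite
$Z^G$-module that vanishes at every prime of height one, so
$\GKdim M\leq n-2$.

The graded $R$-module $(X\otimes A)^G$ is a direct summand of
$X\otimes A$, so it is free. Its rank is $\dim X$. Indeed, in the
notation of the proof of Lemma \ref{xxlem1.3}, Galois descent gives
$D=K\otimes_{K^G}D^G$ and
$(X\otimes D)^G=(X\otimes K)^G\otimes_{K^G}D^G$. Thus $\mu$ is a map
with torsion cokernel between free $A$-modules of equal rank, and so it
is injective. It splits by Lemma \ref{xxlem1.1}(3). Hence $M$ is both
projective and torsion, that is, $M=0$. But $X^G=0$, so the degree zero
part of $M$ is $X$. This is a contradiction.
\end{proof}

We return to the field $\Bbbk$. Let $A$ be a finitely presented graded
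algebra generated in degree one; recall that noetherian connected graded
algebras are finitely presented. Choose a finite homogeneous presentation
whose generators form a basis of $A_1$. Let $S\subset\Bbbk$ be a finitely
generated subring containing the coefficients of the relations, and let
$A_S$ be the $S$-algebra with the same presentation. For
$\fp\in\Spec S$, let $F_{\fp}$ be an algebraic closure of the residue
field at $\fp$, and put $A_{(\fp)}=A_S\otimes_SF_{\fp}$.

\begin{definition}
\label{xxdef1.7}
A prime $\fp$ is {\it good} if $A_{(\fp)}$ is a noetherian PI algebra of
finite global dimension. We say that $A$ has {\it PI reductions} if the
good primes are dense in $\Spec S$.
\end{definition}

We are free to enlarge $S$ to a finitely generated ring
$S'\subset\Bbbk$. Indeed, by Lemma \ref{xxlem1.1}(2), a prime of $S'$
lying over a good prime is good. By Chevalley's theorem, the image of a
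nonempty open subset of $\Spec S'$ contains a nonempty open subset of
$\Spec S$. So the good primes remain dense. After such an enlargement,
any finite list of identities in $A$ holds in $A_S$, and any finite list
of matrices over $\Bbbk$ keeps its ranks at every prime.

\begin{lemma}
\label{xxlem1.8}
Suppose that $A$ has PI reductions. Then $A$ is a domain. If $x\in A_1$
is a nonzero normal element, then $A/xA$ has PI reductions.
\end{lemma}

\begin{proof}
A relation $aa'=0$ between nonzero homogeneous elements would give such
a relation at some good prime, contrary to Lemma \ref{xxlem1.1}(1).

For the second assertion, enlarge $S$ so that $x$ is nonzero and normal
in $B=A_{(\fp)}$ for every $\fp$, and let $\fp$ be good. As $B$ is a
domain, tensoring a finite free resolution of $B_+$ with $B/Bx$ gives a
finite free resolution of $B_+/B_+x$ over $B/Bx$. Since $x\notin B_+^2$,
the trivial module $Bx/B_+x$ is a direct summand of $B_+/B_+x$. So
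$B/Bx$ has finite global dimension, and it is noetherian and PI.
\end{proof}

\begin{proposition}
\label{xxpro1.9}
Under the hypotheses of Theorem \ref{xxthm0.1}, $H=\Bbbk W$ for a finite
group $W\subseteq{\rm GL}(A_1)$ that is generated by normal reflections.
\end{proposition}

\begin{proof}
By \cite{LR}, $H$ is cosemisimple. Enlarge $S$ so that $H$, its action
on $A$, and the normalized integrals of $H$ and $H^*$ are defined over
$S$. Then each reduction $H_{(\fp)}$ is semisimple and cosemisimple, and
it acts on $A_{(\fp)}$. The common annihilator of the modules
$A_1^{\otimes i}$, for $i\geq0$, is a bi-ideal of $H$, hence a Hopf
ideal, hence zero. So $\bigoplus_{i\leq N}A_1^{\otimes i}$ is faithful
for some $N$. We may assume that it stays faithful at every prime, and
then each $H_{(\fp)}$ acts inner faithfully.

Let $\phi:A\to A^H$ be an isomorphism and let $\Lambda\in H$ be the
normalized integral. Let $\{v_i\}$ be the generators of $A$, and let
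$m_1=1,m_2,\dots,m_l$ generate $A$ as a right $A^H$-module. There are
finitely many identities
$$\Lambda\cdot\phi(v_i)=\phi(v_i),\qquad
v_im_j=\sum_km_k\phi(a_{ijk}),\qquad
\Lambda\cdot m_j=\phi(b_j),$$
with $a_{ijk},b_j\in A$. We may assume that $\phi$ comes from an
endomorphism of $A_S$ and that these identities hold in $A_S$.

Let $\fp$ be good, and let $R'$ be the image of the induced endomorphism
of $A_{(\fp)}$. The identities show in turn that $R'$ consists of
invariants, that $A_{(\fp)}=\sum_jm_jR'$, and that
$\Lambda\cdot A_{(\fp)}=R'$. Thus $R'$ is the fixed subring, and
$\GKdim R'=\GKdim A_{(\fp)}$. Every proper factor ring of the domain
$A_{(\fp)}$ has smaller GK-dimension, so $R'\cong A_{(\fp)}$. Hence
Hypothesis \ref{xxhyp1.2} holds at every good prime.

By Proposition \ref{xxpro1.6}, $H_{(\fp)}$ is cocommutative for a dense
set of primes. So $H$ is cocommutative, and $H=\Bbbk W$ for a finite
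group $W$ acting faithfully on $A_1$. We may assume that
$H_{(\fp)}=F_{\fp}W$. An element $g\in W$ is a normal reflection if and
only if $L=(g-1)A_1$ has dimension one and the subspaces $LA_1$, $A_1L$
and $LA_1+A_1L$ of $A_2$ have equal dimensions. After enlarging $S$,
these dimensions are the same in $A$ and in every $A_{(\fp)}$, for all
$g\in W$. The assertion now follows from Proposition \ref{xxpro1.6},
applied at one good prime.
\end{proof}

For the rest of this section we keep the hypotheses of Theorem
\ref{xxthm0.1} and put $R=A^W$. A {\it root} means a root of a normal
reflection in $W$; the set of roots is $W$-stable. Write
$$A_1=V_0\oplus V_1\oplus\cdots\oplus V_r,$$
where $V_0=(A_1)^W$ and $V_1,\dots,V_r$ are nontrivial simple
$W$-modules. A reflection moves just one of these summands, and that
summand contains its root. Therefore $W=W_1\times\cdots\times W_r$,
where $W_i$ is an irreducible reflection group on $V_i$, and each $V_i$
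with $i\geq1$ is spanned by roots.

Fix a basis $x_1,\dots,x_m$ of $V_1\oplus\cdots\oplus V_r$ consisting of
roots. The subalgebra $C$ generated by $V_0$ maps onto
$A/(x_1,\dots,x_m)$. Choose a set $\cB$ of homogeneous elements of $C$,
containing $1$, that maps bijectively to a basis of this factor ring.

\begin{lemma}
\label{xxlem1.10}
Retain the above notation, and let $i,j\geq1$.
\begin{enumerate}
\item[(1)]
The elements $x_1^{a_1}\cdots x_m^{a_m}c$, with $a_k\geq0$ and
$c\in\cB$, form a basis of $A$.
\item[(2)]
A linear map $V_i\to V_i$ for which every root in $V_i$ is an
eigenvector is a scalar.
\item[(3)]
There are nonzero scalars $q_{ij}$, with $q_{ii}=1$, such that
$vv'=q_{ij}v'v$ for all $v\in V_i$ and $v'\in V_j$. In particular $V_i$
generates a polynomial ring $\Bbbk[V_i]$.
\item[(4)]
For $y\in V_0$ there are a unique element $\tau_i(y)\in V_0$ and a
unique $W$-linear map $\delta_{i,y}:V_i\to S^2V_i$ such that
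$$yv=v\tau_i(y)+\delta_{i,y}(v)\quad\text{for all }v\in V_i.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{xxlem1.8} and induction, $x_{k+1}$ is a nonzero normal
element of the domain $A^{(k)}=A/(x_1,\dots,x_k)$. So
$A^{(k)}=\bigoplus_{a\geq0}x_{k+1}^aU$ for every graded complement $U$
of $x_{k+1}A^{(k)}$. Now use descending induction on $k$.

(2) Let $E$ be the span of the roots with a given eigenvalue. Let $x'$
be such a root, and let $g$ be a normal reflection with root
$x\in V_i$. Then $g(x')=x'+ax$ is a root, hence an eigenvector. So
either $a=0$ or $x\in E$. Thus $E$ is $W$-stable, and $E=0$ or $E=V_i$.

(3) Let $x,x'$ be linearly independent roots, and write $x'x=xv$ with
$v\in A_1$. Since $A/x'A$ is a domain by Lemma \ref{xxlem1.8}, we have
$v\in\Bbbk x'$. So any two roots commute up to a nonzero scalar. Apply
part (2) to conjugation by a root. It shows that this scalar depends
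only on the summands that contain the two roots. The scalar $q_{ii}$ is
$1$ because a root commutes with itself. The last assertion follows from
part (1).

(4) Put $U=\bigoplus_{l\neq i}V_l$, where $l=0$ is included. By parts
(1) and (3), multiplication identifies $V_iA_1$ with
$(V_i\otimes U)\oplus S^2V_i$. For each root $x\in V_i$ we have
$yx\in xA_1$. So $v\mapsto yv$ maps $V_i$ into $V_iA_1$, and its first
component sends each root $x$ into $x\otimes U$. By part (2), applied to
each coordinate of $U$, this component is $v\mapsto v\otimes u$ for some
$u\in U$. Both components are $W$-linear, since $y$ is fixed by $W$.
Hence $u\in V_0$.
\end{proof}

By the Shephard-Todd-Chevalley Theorem, each $\Bbbk[V_i]^{W_i}$ is a
polynomial ring. Choose homogeneous generators for these rings, and list
them as $f_1,\dots,f_m$ in such a way that $f_k\in\Bbbk[V_i]$ when
$x_k\in V_i$. Their degrees $d_k$ are at least $2$. By Lemma
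\ref{xxlem1.10}(1,3), $R$ has the basis
\begin{equation}
\label{E1.10.1}\tag{E1.10.1}
f_1^{a_1}\cdots f_m^{a_m}c,\qquad a_k\geq0,\quad c\in\cB.
\end{equation}

The given isomorphism $A\cong R$ need not send $A_+$ to $R_+$. The
following lemma, which is in the spirit of \cite{BZ}, deals with this.

\begin{lemma}
\label{xxlem1.11}
Let $B$ and $B'$ be finitely generated connected graded algebras that
are isomorphic as ungraded algebras. Then
$\dim B/B_+^j=\dim B'/(B'_+)^j$ for all $j$.
\end{lemma}

\begin{proof}
Let $\fn$ be the kernel of an algebra map $\chi:B\to\Bbbk$. For
homogeneous $b_1,\dots,b_j\in B_+$, the product $b_1\cdots b_j$ is
either zero or the top degree component of
$\prod_i(b_i-\chi(b_i))\in\fn^j$. The top degree components of the
elements of $\fn^j$ span a subspace of the same codimension as $\fn^j$.
Hence $\dim B/\fn^j\leq\dim B/B_+^j$. Apply this to the ideal
corresponding to $B'_+$, and then exchange $B$ and $B'$.
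\end{proof}

\begin{lemma}
\label{xxlem1.12}
Retain the above notation.
\begin{enumerate}
\item[(1)] $f_k\notin R_+^2$ for all $k$.
\item[(2)] $\cB$ is a basis of $C$.
\item[(3)] $\delta_{i,y}=0$ for all $i\geq1$ and $y\in V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the basis element \eqref{E1.10.1} the weight
$a_1+\cdots+a_m+\deg c$. Let $E^j$ be the span of the basis elements of
weight at least $j$. Since $C$ is generated by $V_0\subseteq R_+$, we
have $E^j\subseteq R_+^j$. By Lemmas \ref{xxlem1.10}(1) and
\ref{xxlem1.11},
$$\dim R/E^j=\dim A/A_{\geq j}=\dim A/A_+^j=\dim R/R_+^j.$$
Therefore $R_+^j=E^j$ for all $j$.

(1) The element $f_k$ has weight one.

(2) We have $C_j\subseteq R_+^j=E^j$. Since every $d_k\geq2$, a basis
element \eqref{E1.10.1} of degree $j$ and weight at least $j$ belongs to
$\cB$. So $\cB$ spans $C$.

(3) Fix $i$, and write $\tau=\tau_i$ and $\delta_y=\delta_{i,y}$. The
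space $\Hom_{W_i}(V_i,S^2V_i)$ consists of the invariant quadratic
vector fields. As $W_i$ has no linear invariants, its dimension is the
number of codegrees of $W_i$ that equal $1$. By the table of codegrees
of the irreducible reflection groups \cite[Appendix D]{LT}, this number
is zero unless $W_i$ is a symmetric group $S_l$, with $l\geq3$, in its
reflection representation. In that case the number is one.

So we may assume that $V_i$ is spanned by $u_1,\dots,u_l$, subject to
$\sum_au_a=0$, and that $W_i$ permutes these elements. We may take the
power sums $p_2,\dots,p_l$ as the generators $f_k$ belonging to $V_i$.
Then $\delta_y=\gamma(y)\delta$ for some $\gamma(y)\in\Bbbk$, where
$\delta(u_a)=u_a^2-p_2/l$. Applying Lemma \ref{xxlem1.10}(4) twice gives
\begin{equation}
\label{E1.12.1}\tag{E1.12.1}
yvv'=vv'\tau^2(y)+\gamma(\tau(y))\,v\delta(v')+\gamma(y)\,\delta(v)v'
\end{equation}
for all $v,v'\in V_i$. The left side is symmetric in $v$ and $v'$, while
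$$\delta(u_1)u_2-\delta(u_2)u_1=(u_1-u_2)(u_1u_2+p_2/l)\neq0.$$
Thus $\gamma(\tau(y))=\gamma(y)$. Summing \eqref{E1.12.1} over
$v=v'=u_a$, we obtain
$$2\gamma(y)\,p_3=yp_2-p_2\tau^2(y)\in R_+^2.$$
By part (1), $\gamma(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{xxthm0.1}]
(1) This is contained in Proposition \ref{xxpro1.9}.

(2) Let $x_k\in V_i$. By Lemma \ref{xxlem1.12}(3), $yx_k=x_k\tau_i(y)$
for all $y\in V_0$. The linear map $\tau_i$ is bijective because $A$ is
a domain. So conjugation by the normal element $x_k$ is a graded
automorphism of $A$ that preserves $C$. It preserves each line
$\Bbbk x_l$ by Lemma \ref{xxlem1.10}(3). By Lemmas \ref{xxlem1.10}(1)
and \ref{xxlem1.12}(2), the monomials $x_1^{a_1}\cdots x_m^{a_m}$ form a
basis of $A$ over $C$. This proves \eqref{E0.0.1}.

(3) By \eqref{E1.10.1}, the monomials $f_1^{a_1}\cdots f_m^{a_m}$ form a
basis of $R$ over $C$. If $x_k\in V_i$, $x_l\in V_j$ and $y\in V_0$,
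then
$$f_kf_l=q_{ij}^{d_kd_l}f_lf_k\qquad\text{and}\qquad
yf_k=f_k\tau_i^{d_k}(y).$$
The elements $x_k^{d_k}$ obey the same rules. Hence the identity map of
$C$ extends to an isomorphism $R\to C[x_1^{d_1},\dots,x_m^{d_m}]$ that
sends $f_k$ to $x_k^{d_k}$.
\end{proof}

\section{Proofs of Theorem \ref{xxthm0.2} and Corollary \ref{xxcor0.3}}
\label{xxsec2}

We first check the list given in the introduction. Verifications of this
kind appear in \cite{EW2}, and for Ore extensions see also \cite{BrZ}.

\begin{lemma}
\label{xxlem2.1}
Let $A$ be a noetherian AS regular algebra generated in degree one. In
each of the cases {\rm (a)--(d)} of the introduction, $A$ has PI
reductions.
\end{lemma}

\begin{proof}
In case (a) the zero ideal of $S$ is a good prime, and it is a dense
point. In the other cases we show that, for large enough $S$, every
maximal ideal $\fp$ is good. These primes are dense, and for each of
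them $F_{\fp}=\overline{\mathbb F}_p$ for some $p$.

(b) In dimension at most two, $A$ falls under case (c). In dimension
three, the regular algebras generated in degree one are the
nondegenerate standard algebras, and they are noetherian
\cite[Theorems 1 and 8.1]{ATV1}. Nondegeneracy is an open condition, so
we may assume that every $A_{(\fp)}$ is such an algebra. Its point
scheme is ${\mathbb P}^2$, ${\mathbb P}^1\times{\mathbb P}^1$ or a
projective curve, and so has an automorphism group scheme of finite
type. The automorphism attached to $A_{(\fp)}$ is defined over a finite
field, hence has finite order. By \cite[Theorem 7.1]{ATV2}, $A_{(\fp)}$
is finite over its center.

(c) We may assume that each $A_{(\fp)}$ is a graded iterated Ore
extension, so that it is noetherian of finite global dimension. By
induction it suffices to show that a graded Ore extension
$B[x;\sigma,\delta]$ is PI when $B$ is an affine graded PI domain over
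$\overline{\mathbb F}_p$. The automorphism $\sigma$ has finite order,
being determined by a matrix over a finite field. Let $D$ be the
quotient division algebra of $B$. Its center $K$ is a finitely generated
field extension of $\overline{\mathbb F}_p$.

Suppose that $\sigma(z)\neq z$ for some $z\in K$. Expanding
$\delta(za)=\delta(az)$ shows that $\delta$ is an inner
$\sigma$-derivation of $D$. Then $D[x;\sigma,\delta]\cong D[x';\sigma]$,
which is PI. Otherwise $\sigma$ is inner by the Skolem-Noether theorem,
and $D[x;\sigma,\delta]\cong D[x';\partial]$ for a derivation
$\partial$. This derivation is $K^p$-linear, and $D$ is finite
dimensional over $K^p$. So there is a nontrivial relation
$\sum_ic_i\partial^{p^i}=0$ with $c_i\in K^p$. The element
$w=\sum_ic_i(x')^{p^i}$ is central, and $D[x';\partial]$ is finite over
$K^p[w]$.

(d) The algebra $A_{(\fp)}$ is the homogenized enveloping algebra of a
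finite dimensional Lie algebra $\fg'$ over $\overline{\mathbb F}_p$, so
it is noetherian of finite global dimension. It embeds in $U(\fg')[t]$,
and $U(\fg')$ is finite over its center \cite[Chapter VI]{Ja}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{xxthm0.2}]
Clearly (1) implies (2) and (3), and (4) implies (1) by Theorem
\ref{xxthm0.1}. Suppose that (4) fails. The group
$\ZZ/(d_1)\times\cdots\times\ZZ/(d_m)$ acts faithfully on $A$ by fixing
$C$ and rescaling the $x_k$, and its fixed subring is
$C[x_1^{d_1},\dots,x_m^{d_m}]\cong A$. This action is also an inner
faithful coaction of the dual group. So (2) and (3) both fail.

If (4) fails, then $A=B[x_m;\sigma_m]$ for a graded subalgebra $B$.
Conversely, suppose that $A=B[x;\sigma]$ is PI, of PI degree $d$. In the
quotient division algebra, $\sigma$ is conjugation by $x$. If
$\sigma(a)=\lambda a$ with $a\neq0$, taking reduced norms gives
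$\lambda^d=1$. So $\sigma^d$ is unipotent on $B_1$. If it were not the
identity, there would be $a,b\in B_1$ with $b\neq0$, $\sigma^d(b)=b$ and
$\sigma^d(a)=a+b$. Then $ab^{-1}$ would be conjugate to $ab^{-1}+1$, and
taking reduced traces would give $d=0$ in $\Bbbk$. Since $B\cong A/xA$
is generated in degree one, we conclude that $\sigma^d=1$. Therefore
$A\cong B[x^{d+1}]$, and (4) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{xxcor0.3}]
These algebras have PI reductions by Lemma \ref{xxlem2.1}. By Theorem
\ref{xxthm0.2}, it suffices to rule out $A=B[x;\sigma]$.

(1) Such an Ore extension with two generators has a quadratic relation,
whereas the relations of $A$ are cubic.

(2) The factor ring $B\cong A/xA$ would be regular of dimension two, and
its point modules would give a line inside the elliptic curve.

(3) Here $A_1=\fg\oplus\Bbbk t$, where $t$ is central and
$ab-ba=[a,b]t$ for $a,b\in\fg$. The hypothesis implies that $\fg$ is
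nonabelian. Note that a nonzero product lies in $B$ only if both factors
do. If $t\notin B_1$, it follows that the elements of $B_1$ commute.
Then $A$, which is generated by $B_1$ and $t$, would be commutative. So
$B_1=\fh\oplus\Bbbk t$ for a hyperplane $\fh$ of $\fg$, and
$[\fh,\fh]t\subseteq B$ shows that $\fh$ is a subalgebra. Write $x=a+ct$
with $a\in\fg\setminus\fh$ and $c\in\Bbbk$. Then
$[\fg,a]t\subseteq xA$. As $A/xA$ is a domain,
$[\fg,a]\subseteq\Bbbk x\cap\fg\subseteq\Bbbk a$. Thus $\Bbbk a$ is an
ideal complementary to $\fh$, contrary to the hypothesis.
\end{proof}

\section{An Example}
\label{xxsec3}

For a PI algebra, $W$ acts faithfully on the center (Lemma
\ref{xxlem1.3}), and the automorphisms $\sigma_k$ have finite order
(proof of Theorem \ref{xxthm0.2}). Both statements can fail for an
algebra that only has PI reductions.

\begin{example}
\label{xxex3.1}
Let $C=\Bbbk[y,z]$, and let $\sigma$ be the automorphism with
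$\sigma(y)=y+z$ and $\sigma(z)=z$. Put $A=C[x_1;\sigma][x_2;\sigma]$,
where $x_1x_2=x_2x_1$. This is a noetherian AS regular algebra of
dimension four, and it has PI reductions by Lemma \ref{xxlem2.1}.

Let $W$ be the nonabelian reflection group $G(4,2,2)$ of order $16$,
acting on $\Bbbk x_1\oplus\Bbbk x_2$ and fixing $C$. Its basic
invariants are $f_1=x_1^4+x_2^4$ and $f_2=x_1^2x_2^2$. Hence
$A^W=C[f_1;\sigma^4][f_2;\sigma^4]$, and
$$y\mapsto y,\qquad z\mapsto4z,\qquad x_1\mapsto f_1,\qquad
x_2\mapsto f_2$$
defines an isomorphism $A\cong A^W$. So $A$ is not rigid, although
$\sigma$ has infinite order.

If $a\in A$ is homogeneous of degree $j$ in $x_1,x_2$, then $ay-ya=jza$.
Therefore the center of $A$ is $C^{\sigma}=\Bbbk[z]$, on which $W$ acts
trivially. Modulo an odd prime $p$, the elements $x_1^p$ and $x_2^p$
become central, and $W$ acts faithfully on their span.
\end{example}

\end{document}
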